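\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defs}{\stackrel{\mathrm{def}}{=}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title{Hurwitz Orbits with Few Transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

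\begin{abstract}
We consider the Hurwitz action on factorizations of a permutation into factors of arbitrary cycle types. We show that the cycle types determine the orbit of a primitive reduced factorization of the long cycle as soon as two factors are transpositions. Equivalently, an indecomposable complex polynomial with at least two simple critical values is determined, up to topological equivalence, by its passport. More generally, in any degree and genus, the primitive covers of the sphere with a given passport form a connected family whenever some fiber has $m$ points and there are at least $m+7$ further simple branch points. In genus zero, $m+1$ suffice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Factorizations of the long cycle}
For $w\in\Sym_N$ let $\cyc(w)$ be the number of cycles of $w$, and put $\ell(w)\defs N-\cyc(w)$. A factorization of $c_N\defs(1\;2\;\ldots\;N)$ is \defn{reduced} if the values of $\ell$ on its factors add up to $N-1$. Through their partial products, reduced factorizations correspond to multichains of noncrossing partitions. Goulden and Jackson counted them according to the cycle types of their factors~\cite{GJ}.

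The braid group acts on factorizations by \defn{Hurwitz moves}, which replace two adjacent factors $(a,b)$ by $(b,b^{-1}ab)$ or by $(aba^{-1},a)$. These moves preserve the multiset of cycle types, and the basic problem is to decide when this multiset determines the orbit. It does for reduced factorizations into $(k{+}1)$-cycles, which are the maximal chains in the poset of $k$-indivisible noncrossing partitions of M\"uhle, Nadeau and Williams~\cite[Theorem~5.1]{MNW}. In this article we allow arbitrary cycle types.

\subsection{Polynomials}
By Riemann's existence theorem, classifying the Hurwitz orbits of reduced factorizations of $c_N$ is the same as classifying the complex polynomials of degree $N$ up to orientation-preserving homeomorphisms of source and target. The cycle types form the \defn{passport} of the polynomial, and transpositions correspond to \defn{simple} critical values. This classification problem goes back to Thom and Zdravkovska~\cite{Thom,Zdravkovska}; see \cite[Section~5.4]{LZ} for a survey and \cite{EHZZ} for the answer in small degrees.

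The group generated by the factors is a second invariant. It is primitive if and only if the polynomial is not a composition of polynomials of smaller degree, and a primitive group that contains a transposition equals $\Sym_N$. Our first result says that in the primitive case two transpositions leave no room for further invariants.

\begin{theorem}\label{thm:long}
Consider two factorizations of $c_N$ that have the same multiset of cycle types and that both generate $\Sym_N$. They lie in the same Hurwitz orbit if
\begin{enumerate}[\rm (i)]
\item they are reduced and at least two factors are transpositions, or
\item at least eight factors are transpositions.
\end{enumerate}
In particular, an indecomposable polynomial with at least two simple critical values is determined up to topological equivalence by its passport.
\end{theorem}

A polynomial with more than $N/2$ critical values always has two simple ones. Decomposable polynomials are treated in Corollary~\ref{cor:decomposable}.

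\subsection{Branched covers}
Theorem~\ref{thm:long} is a special case of a statement about arbitrary covers of the sphere. Fix partitions $\lambda_0,\lambda_1,\ldots,\lambda_r$ of $N$, where $r\geq1$ and trivial partitions are allowed, and fix an integer $s$. Throughout,
\begin{displaymath}
m\defs\text{the number of parts of }\lambda_0.
\end{displaymath}
A \defn{factorization} with passport $(\lambda_0,\ldots,\lambda_r;s)$ is a tuple
\begin{displaymath}
(\bg;\bt)=(g_1,\ldots,g_r;t_1,\ldots,t_s)
\end{displaymath}
in $\Sym_N$ such that $g_j$ has cycle type $\lambda_j$, each $t_i$ is a transposition, and $g_1\cdots g_rt_1\cdots t_s$ has cycle type $\lambda_0$. It is \defn{primitive} if its entries generate a primitive group. The \defn{genus} $\gamma$ of the passport is defined by the Riemann--Hurwitz formula
\begin{equation}\label{eq:genus}
s=\chi+m-2+2\gamma,\qquad\text{where}\quad\chi\defs N-\ell(g_1)-\cdots-\ell(g_r).
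\end{equation}

Two factorizations are \defn{equivalent} if they are related by simultaneous conjugation and by Hurwitz moves that never exchange two of the factors $g_j$. In terms of covers, this means that one cover can be deformed into the other by moving the $s$ simple branch points, while the other $r+1$ points stay fixed.

\begin{theorem}\label{thm:zero}
Suppose that $\gamma=0$ and $s\geq m+1$. If for every $j\geq1$ the parts of $\lambda_0$ and $\lambda_j$ together have greatest common divisor $1$, then there is exactly one equivalence class of primitive factorizations. Otherwise there is none.
\end{theorem}

\begin{theorem}\label{thm:positive}
Suppose that $\gamma$ is a positive integer and $s\geq m+7$. Then there is exactly one equivalence class of primitive factorizations.
\end{theorem}

In both situations, the Hurwitz space of covers with the given passport and monodromy group $\Sym_N$ is therefore irreducible whenever it is nonempty. The bounds do not involve the degree, the genus, or the number and shape of $\lambda_1,\ldots,\lambda_r$.

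\begin{remark}
Irreducibility for simply branched covers is the classical theorem of Clebsch and Hurwitz~\cite{Clebsch,Hurwitz}. Covers with one non-simple fiber were classified by Kluitmann and Natanzon~\cite{Kluitmann,Natanzon}, and covers with two by Wajnryb~\cite{Wajnryb}. Liu and Osserman treated genus zero covers with one ramification point in each special fiber~\cite{LO}. For polynomials, Khovanskii and Zdravkovska proved that the passport is a complete invariant if the critical points that share their value with another critical point have total local degree at most $N+1$~\cite{KZ}. This total can be close to $2N$ in Theorem~\ref{thm:long}(i).

The earlier results that we know for arbitrary passports are stabilization theorems in the style of Conway and Parker, see~\cite{FV}. The closest is due to Kulikov~\cite{Kulikov}, who proved irreducibility for $s\geq3(N-1)$. No rational function has that many branch points.
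\end{remark}

\subsection{Collars}
In Section~\ref{sec:collars} we regard $\bt$ as a cover of an annulus, which we call a collar. We classify connected collars, and show that the collar of a primitive factorization can be made connected.

\subsection{Switches}
A collar allows us to exchange certain pairs of edges in a ribbon graph attached to $\bg$, subject to a congruence condition. In Section~\ref{sec:switching} we determine what such exchanges achieve when the congruence is ignored.

\subsection{The use of primitivity}
It then remains to remove the congruence. In genus zero we do this by splitting off a tree that is as small as possible (Section~\ref{sec:zero}). In positive genus we move a handle into the collar (Section~\ref{sec:positive}). Section~\ref{sec:open} describes the cases that stay open.

\section{Preliminaries}

Permutations act on the right of $[N]\defs\{1,\ldots,N\}$. We write $x^g$ for the image of $x$, and $g^u\defs u^{-1}gu$. Multiplying a permutation by a transposition $(x\;y)$, on either side, \defn{joins} the cycles of $x$ and $y$ if they are different. Otherwise it \defn{cuts} their common cycle into one containing $x$ and one containing $y$.

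\subsection{Ribbon graphs}
Given $\bg$, put
\begin{displaymath}
\pi\defs g_1\cdots g_r,\qquad q_j\defs g_1\cdots g_{j-1},\qquad p_j\defs g_{j+1}\cdots g_r.
\end{displaymath}
The \defn{graph} of $\bg$ has two kinds of nodes: the \defn{sheets} $x\in[N]$, and the \defn{vertices} of color $j$, which are the cycles of $g_j$. The edge $(x,j)$ connects the sheet $x$ to the vertex of color $j$ that contains it. A \defn{leaf} is a vertex of degree one, and a \defn{dart} is an oriented edge.

This is a ribbon graph. A boundary walk that leaves $x$ along $(x,j)$ enters $x^{g_j}$ along the edge of color $j$, and then leaves it along the edge of color $j+1$ (modulo $r$). The boundary walks thus correspond to the cycles of $\pi$, which we call \defn{faces}. We write $F=F(\bg)$ for their number. The graph has Euler characteristic $\chi$, so that
\begin{equation}\label{eq:forest}
F\geq\chi,\quad\text{with equality if and only if the graph is a forest.}
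\end{equation}
Define
\begin{displaymath}
\inn(x,j)\defs x^{q_j^{-1}},\qquad\out(x,j)\defs x^{p_j}.
\end{displaymath}
The faces containing these two sheets are the \defn{in-face} and the \defn{out-face} of $(x,j)$. They carry the dart leaving $x$ and the dart entering $x$, respectively. For fixed $j$, both maps are bijections of $[N]$ that do not depend on $g_j$.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}[\rm (i)]
\item Let $\sim$ be a $\pi$-invariant equivalence relation on $[N]$. If $\out(x,j)\sim\out(y,j)$ always implies $\inn(x,j)\sim\inn(y,j)$, then $\sim$ is invariant under every $g_j$.
\item If every edge of color greater than $j$ has equal in-face and out-face, then $g_{j+1},\ldots,g_r$ map each face to itself.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\out(x,i)=x^{p_i}$ and $\inn(x,i)^\pi=x^{g_ip_i}$. In both cases, if $p_i$ has the required property then so does $g_i$. We conclude by downward induction on $i$.
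\end{proof}

\subsection{Switches}
To \defn{switch} two edges $(x,j)$ and $(y,j)$ is to conjugate $g_j$ by $(x\;y)$. In the graph, the two edges exchange the places at which they are attached to vertices. The product $\pi$ becomes
\begin{equation}\label{eq:switch}
t'\pi t,\qquad\text{where}\quad t\defs\bigl(\out(x,j)\;\out(y,j)\bigr),\quad t'\defs\bigl(\inn(x,j)\;\inn(y,j)\bigr).
\end{equation}
A switch is \defn{safe} if the two out-faces differ or the two in-faces differ. It is \defn{reducing} if the out-faces differ, the in-faces differ, and these two pairs of faces are not the same. By \eqref{eq:switch}, a safe switch does not increase $F$, and a reducing switch lowers $F$ by two.

\begin{lemma}\label{lem:moves}
\begin{enumerate}[\rm (i)]
\item $(\bg;t_1,\ldots,t_s)$ is equivalent to $(\bg;t_2,\ldots,t_s,\pi t_1\pi^{-1})$.
\item If $\bg'$ is obtained from $\bg$ by a switch, with $t,t'$ as in \eqref{eq:switch}, then $(\bg;t,t_2,\ldots,t_s)$ is equivalent to $(\bg';t_2,\ldots,t_s,t')$.
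\end{enumerate}
\end{lemma}
\begin{proof}
Move the first transposition to the left past $g_r,\ldots,g_1$, leaving these factors unchanged. In case (ii) make one exception: the transposition reaches $g_j$ as $(x\;y)$, and there we conjugate $g_j$ instead. It arrives at the left end as $\pi t_1\pi^{-1}$ or $t'$, respectively. Now conjugate the whole tuple by it, and move it unchanged to the right end.
\end{proof}

\section{Collars}\label{sec:collars}

\subsection{Classes and labelings}
\begin{definition}
A \defn{collar} for $\pi\in\Sym_N$ is a sequence $\bt=(t_1,\ldots,t_s)$ of transpositions. Its \defn{type} is the cycle type of $\pi t_1\cdots t_s$. Two collars for $\pi$ are \defn{equivalent} if they are related by Hurwitz moves and by the \defn{rotation} $(t_1,\ldots,t_s)\mapsto(t_2,\ldots,t_s,\pi t_1\pi^{-1})$.
\end{definition}

By Lemma~\ref{lem:moves}(i), equivalent collars give equivalent factorizations. The \defn{components} of a collar are the orbits of $K\defs\langle\pi,t_1,\ldots,t_s\rangle$, and its \defn{classes} are the orbits of the normal closure of $\{t_1,\ldots,t_s\}$ in $K$. This normal closure is generated by transpositions, so it is the product of the symmetric groups on the classes. Type, components and classes are invariant under equivalence.

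A \defn{labeling} modulo $e$ is a map $[N]\to\ZZ/e$ under which $\pi$ adds $1$. A collar \defn{respects} it if each $t_i$ preserves all labels. Suppose that $\bt$ is \defn{connected}, meaning that it has one component. Then $\pi$ permutes the classes cyclically, and we call their number $e$ the \defn{modulus}. The classes are the fibers of a labeling modulo $e$, unique up to a global shift, and every labeling respected by $\bt$ is a reduction of it. The modulus divides the length of each cycle of $\pi$ and each part of the type. If $\pi$ has $F$ cycles and the type has $m$ parts, then the \defn{genus} $h$ of the collar is the nonnegative integer given by
\begin{equation}\label{eq:h}
s=F+m-2+2h.
\end{equation}

\subsection{Classification of connected collars}
Write $\pi_i\defs\pi t_1\cdots t_i$. A segment $(t_{i+1},\ldots,t_k)$ is a collar for $\pi_i$, and we may replace it by an equivalent one. This leaves $t_1,\ldots,t_i$ unchanged and conjugates $\pi_k,t_{k+1},\ldots,t_s$ by a common element. Indeed, to rotate the segment we move $t_{i+1}$ to the front without changing $t_1,\ldots,t_i$, rotate the whole collar, and move the new last entry unchanged to position $k$. In particular, we may conjugate a final segment $(t_{i+1},\ldots,t_s)$ by $\pi_i$.

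A \defn{handle} is a collar $(t,t')$ for an $N$-cycle $c$ such that $ctt'$ is an $N$-cycle. When discussing handles we identify the sheets with $\ZZ/N$ so that $c$ adds $1$.

\begin{lemma}\label{lem:handle}
A handle of modulus $a$ is equivalent to $\bigl((0\;a),(0\;a)\bigr)$.
\end{lemma}
\begin{proof}
We may conjugate by $c$, so choose an equivalent handle with $t=(0\;a)$ and $0<a\leq N/2$ as small as possible. The cycles of $ct$ are $(0\;\ldots\;a{-}1)$ and $(a\;\ldots\;N{-}1)$, and $t'$ joins them. Conjugating $t'$ by powers of $ct$, we may assume that $t'=(0\;b)$, and we may replace $b$ by any element of $\{a,\ldots,N-1\}$ congruent to it modulo $\gcd(a,N)$.

If $b>a$, then a Hurwitz move gives a handle beginning with $(a\;b)$. By minimality, no admissible $b$ satisfies $0<b-a<a$. Hence $a$ divides $N$, and $b=a$ is admissible. The resulting handle has modulus $a$.
\end{proof}

The next result is a version of Wajnryb's theorem~\cite{Wajnryb} in which $\pi$ is fixed, and not only its conjugacy class. The winding number argument in genus zero is similar to one used by Boissy for framed differentials~\cite{Boissy}.

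\begin{proposition}\label{prop:collar}
Fix $\pi$ and a type $\lambda_0$.
\begin{enumerate}[\rm (i)]
\item The modulus of a connected collar of genus zero is the greatest common divisor of the cycle lengths of $\pi$ and the parts of $\lambda_0$.
\item Connected collars with the same genus and the same classes are equivalent.
\item Let $e<N$ divide all parts of $\lambda_0$. Every labeling modulo $e$ is respected by a connected collar of any prescribed genus $h$. If $h\geq1$, this collar can be chosen with modulus $e$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (iii), join the cycles of $\pi$ into an $N$-cycle using label-preserving transpositions, append $2h$ copies of $(0\;e)$, and cut the $N$-cycle into cycles of the required lengths.

\emph{Genus zero.} Let $n_1,\ldots,n_F$ be the cycle lengths of $\pi$, let $a_1,\ldots,a_m$ be the parts of $\lambda_0$, and let $e$ be the greatest common divisor of all these numbers. A connected collar of genus zero is the monodromy of a rational function
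\begin{displaymath}
R(z)=\alpha\prod_{i=1}^F(z-z_i)^{n_i}\Big/\prod_{k=1}^m(z-y_k)^{a_k},
\end{displaymath}
together with an identification of the sheets near $z_i$ with the $i$-th cycle of $\pi$. Since $R$ is an $e$-th power, the collar respects a labeling modulo $e$. This proves (i).

The identification at $z_i$ amounts to an $n_i$-th root of the leading coefficient of $R$ at $z_i$. These data form a Galois cover of the connected space of parameters $(\alpha,z_i,y_k)$, where $\alpha\neq0$ and the points $z_i,y_k\in\CC$ are distinct. Its group $Z=\bigoplus_i(\ZZ/n_i)\varepsilon_i$ acts on collars through conjugation by the cycles of $\pi$. The functions with $s$ distinct critical values in $\CC^*$ form a Zariski open set, and moving these values changes the collar by Hurwitz moves and rotations. So collars from the same connected component of the Galois cover are equivalent.

Letting $\alpha$ turn around $0$, and $z_i$ around $y_k$ or $z_j$, we see that the stabilizer $Z_0$ of a component contains
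\begin{displaymath}
\varepsilon_1+\cdots+\varepsilon_F,\qquad a_k\varepsilon_i,\qquad n_j\varepsilon_i+n_i\varepsilon_j.
\end{displaymath}
We claim that $eZ\subseteq Z_0$, and check this on the $p$-part of $Z$ for each prime $p$. If some $a_k$ has the same $p$-adic valuation as $e$, it is clear. Otherwise some $n_i$ does. Then the $p$-part of $n_j\varepsilon_i$ vanishes, so that of $n_i\varepsilon_j$ lies in $Z_0$ for every $j$, as required.

Given two collars, the second is equivalent to a conjugate of the first by some $\sum k_i\varepsilon_i\in Z$. If they have the same classes, then the $k_i$ are congruent modulo $e$, so this element lies in $Z_0$. This proves (ii) for $h=0$.

\emph{Positive genus.} Let the modulus be $e$. If $\pi$ is not an $N$-cycle, then by connectivity some $t_i$ joins two of its cycles, and we move it to the front. The remaining entries form a connected collar for $\pi_1$. Repeating this, and then arguing in the same way from the other end, we arrange that $\pi_{F-1}$ and $\pi_{s-m+1}$ are $N$-cycles. The first of the $2h$ entries in between is a cut, and a later one of them joins the two pieces and can be moved next to it. In this way the middle part splits into $h$ handles. By Lemma~\ref{lem:handle} we may assume that each is a pair of equal transpositions.

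Such a pair passes through the other entries without affecting them. It can be conjugated by any other entry $u$, through
\begin{displaymath}
(u,t,t)\to(t^u,t^u,u)\to(u,t^u,t^u),
\end{displaymath}
and by $\pi$, through two rotations. Suppose that the pair consists of two copies of $(0\;a)$, and that the collar without it has modulus $e'$. Then $e=\gcd(a,e')$, and we may replace $a$ by any nonzero $a'\equiv a\pmod{e'}$. By the Chinese remainder theorem we can achieve $\gcd(a',N)=e$, and Lemma~\ref{lem:handle} turns the pair into two copies of $(0\;e)$. We do this for every pair. Note that normalizing the handles does not change the first $F-1$ entries.

Now take two such collars with the same classes. Their first $F$ entries are connected collars of genus zero and type $(N-e,e)$, again with these classes. So we may make the first $F-1$ entries agree. After normalizing the handles once more, the handles agree too. The last $m-1$ entries are collars of genus zero and type $\lambda_0$ for the same $N$-cycle. They have the same classes by (i), and are thus equivalent.
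\end{proof}

\begin{lemma}\label{lem:extract}
Let $\bt$ be a connected collar for $\pi$ of genus $h$, and let $t$ transpose two sheets of the same class. Suppose that $t$ joins two cycles of $\pi$, or that $h\geq2$. Then $\bt$ is equivalent to $(t,\bu)$ and to $(\bv,t)$, where $\bu$ and $\bv$ are connected collars for $\pi t$ and $t\pi$. If $h\geq1$, then $\bu$ and $\bv$ can be chosen with positive genus and with the same classes as $\bt$.
\end{lemma}
\begin{proof}
The labeling of $\bt$ is also a labeling for $\pi t$ and $t\pi$. Choose $\bu$ and $\bv$ by Proposition~\ref{prop:collar}(iii), with genus $h$ if $t$ joins and $h-1$ if $t$ cuts. Then $(t,\bu)$ and $(\bv,t)$ have the same classes as $\bt$; for $h=0$ this uses part (i). We conclude by part (ii).
\end{proof}

If $(\bg;\bt)$ has a connected collar, then the labels of $\inn(x,j)$ and $\out(x,j)$ are the \defn{in-label} and the \defn{out-label} of $(x,j)$.

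\begin{corollary}\label{cor:switch}
Let $(\bg;\bt)$ have a connected collar of genus $h$. Consider two edges $(x,j)$ and $(y,j)$ with equal out-labels, and suppose that their out-faces differ or that $h\geq2$. Let $\bg'$ result from switching them. Then $(\bg;\bt)$ is equivalent to some $(\bg';\bt')$ with $\bt'$ connected. If $h\geq1$, we may require that $\bt'$ has positive genus, that its classes are unions of classes of $\bt$, and that one of them contains both $\inn(x,j)$ and $\inn(y,j)$.

The same holds with ``in'' and ``out'' exchanged.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:extract} and then Lemma~\ref{lem:moves}(ii), to obtain $\bt'=(\bu,t')$. The group generated by $\bt'$ and $t'\pi t$ contains $\pi t$, which gives the claims on connectivity and classes. Since $\cyc(t'\pi t)\leq\cyc(\pi t)+1$, the genus of $\bt'$ is at least that of $\bu$. For the exchanged statement use $\bv$, and read Lemma~\ref{lem:moves}(ii) backwards.
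\end{proof}

\subsection{Making the collar connected}
Simplifying the preimage of a curve by moving simple branch points across it is a classical strategy, see for instance~\cite{GK}. In our setting it takes the following form.

\begin{proposition}\label{prop:connect}
If $s\geq m$, then every primitive factorization is equivalent to one whose collar is connected.
\end{proposition}
\begin{proof}
Choose $X_0=(\bg^0;\bt^0)$ in the equivalence class so that its collar has as few components as possible. We will construct a nontrivial normal subgroup of the group generated by $X_0$ that preserves each component. By primitivity it is transitive, which proves the claim.

Call $t_1$ \defn{removable} if the collar $(t_2,\ldots,t_s)$ for $\pi t_1$ has the same components as $\bt$. Let $\Sigma$ be the set of factorizations that can be reached from $X_0$ by equivalences of collars, and by the moves of Lemma~\ref{lem:moves}(ii) with $t$ removable. Such a move can only merge components. By minimality, all members of $\Sigma$ therefore have the same components.

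A component that contains $k$ cycles of $\pi t_1\cdots t_s$ supports at least $k-1$ entries of $\bt$. Call it \defn{loose} if it supports more. Since $s\geq m$, loose components exist. For $X\in\Sigma$, let $L(X)$ be the product of the symmetric groups on the classes in loose components. This group is normalized by $\pi$. It is generated by transpositions that occur as removable first entries of equivalent collars. Indeed, entries in different components commute, so we may look at one loose component. If it has several faces, use Lemma~\ref{lem:extract} and the fact that each of its classes meets each of its faces. If it has one face, then it has positive genus, and by Proposition~\ref{prop:collar} it may begin with two copies of $(x\;x^{\pi^e})$, where $e$ is its modulus and $x$ is any of its sheets.

For $0\leq j\leq r$, let $M_j$ be generated by the groups $p_jL(X)p_j^{-1}$ for $X\in\Sigma$, where $p_j$ is computed in $X$. Let $t$ be a removable first entry, and put $u=p_jtp_j^{-1}$ with $j\geq1$. Conjugating $g_j$ by $u$ leads to some $X'\in\Sigma$ whose last entry is $q_juq_j^{-1}$. This entry can be deleted without changing the components, so it belongs to $L(X')$. In $X'$ we have $p_{j-1}=q_j^{-1}\pi$, and thus
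\begin{displaymath}
u\in q_j^{-1}L(X')q_j=p_{j-1}L(X')p_{j-1}^{-1}\subseteq M_{j-1}.
\end{displaymath}
Hence $M_r\subseteq\cdots\subseteq M_0$. Since $p_0=\pi$, we have $M_0=M_r$. So all $M_j$ equal one nontrivial group $M$, which preserves each component.

We claim that $g_j^0$ normalizes $M$. Consider the subgroup
\begin{displaymath}
M'\defs\bigl\{v\in M\mid g_j^0v(g_j^0)^{-1}\in M\bigr\}.
\end{displaymath}
Suppose that in some $X\in\Sigma$ we have $g_j=v^{-1}g_j^0v$ with $v\in M'$, and let $u\in p_jL(X)p_j^{-1}$. Then $g_jug_j^{-1}\in M_{j-1}=M$. It follows that $vuv^{-1}\in M'$, and so $u\in M'$. A move changes $g_j$ only through conjugation by such a $u$, so by induction our supposition holds throughout $\Sigma$. Therefore $M=M_j\subseteq M'$, as claimed. It also follows that $g_1,\ldots,g_r$ and $\pi$ normalize $M$ in every member of $\Sigma$.

The set of sheets moved by $M$ is the union of the components that are loose in some member of $\Sigma$. It is invariant under $\bg^0$ and $\bt^0$, so it is all of $[N]$. For a fixed component, the property that all entries supported on it lie in $M$ is unaffected by our moves and their inverses. Indeed, $\pi$ normalizes $M$, and a move of Lemma~\ref{lem:moves}(ii) trades one element of $M$ for another. The property holds whenever the component is loose, so it holds in $X_0$. Thus all entries of $\bt^0$ lie in $M$, and $M$ is normal.
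\end{proof}

\section{Switching in ribbon graphs}\label{sec:switching}

In this section there are no collars. The cycle types of $g_1,\ldots,g_r$ are fixed, and so is the parity of $F$.

\subsection{Removing faces}
\begin{lemma}\label{lem:reduce}
Let $0\leq j<r$ and $w=g_1\cdots g_j$. By safe switches of colors greater than $j$ we can achieve
\begin{displaymath}
F\leq2\qquad\text{or}\qquad F=\cyc(w)-\ell(g_{j+1})-\cdots-\ell(g_r).
\end{displaymath}
\end{lemma}
\begin{proof}
We work in the graph of $(w,g_{j+1},\ldots,g_r)$. Among the tuples that can be reached, choose one with $F$ minimal, and then with the fewest connected components. Suppose that $F\geq3$.

Assume that an edge $E$ of color $i>j$ has out-face $A$ and in-face $B\neq A$. Let $C$ be a third face, and choose edges $E'$ and $E''$ of color $i$ with out-face $C$ and in-face $C$, respectively. No switch is reducing, so comparison with $E$ shows that $E'$ has in-face $B$ and that $E''$ has out-face $A$. But then switching $E'$ and $E''$ is reducing.

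So there is no such edge, and by Lemma~\ref{lem:blocks}(ii) each connected component has a single face. A cycle in the graph would contain an edge of color greater than $j$. Switching it with an edge of another component would be safe and would merge the two components. Hence the graph is a forest, and \eqref{eq:forest} applies.
\end{proof}

\subsection{Forests}
In a forest, deleting the edge $(x,j)$ splits its tree in two. We call the part that does not contain $x$ the \defn{branch} behind $(x,j)$. Switching edges of different trees exchanges their branches, and gives another forest.

\begin{lemma}\label{lem:forests}
If $\chi\geq2$, then any two forests are related by simultaneous conjugation and by switches of edges in different trees.
\end{lemma}
\begin{proof}
Root every tree at a sheet. Let $(x,j)$ and $(y,j)$ be two edges that lead from a sheet down to a vertex, such that the second does not lie above the first. Let $v$ be the vertex of the second edge, and suppose that it is not a leaf. We claim that $v$ can be made the child of $x$, changing nothing outside the two branches.

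If the edges lie in different trees, one switch suffices. Otherwise choose a sheet $o$ in another tree. All of the following switches have color $j$. If the branches are disjoint, switch the pairs $\{x,o\}$, $\{y,o\}$, $\{x,o\}$ in this order. This exchanges the two branches. If $y$ lies behind $(x,j)$, let $z$ be a child of $v$, and switch $\{x,o\}$, $\{x,y\}$, $\{z,y\}$, $\{z,o\}$. This removes the piece between the two edges and inserts it into the edge $(z,j)$. In both cases each switch involves two different trees, and the tree of $o$ is restored at the end.

Now root a target forest as well, and match the roots. Suppose that we have matched two upper parts of the forests, each consisting of the roots and of some non-leaf vertices with all their children. Take an unmatched non-leaf vertex of the target whose parent is matched, say with $x$. Our forest has an unmatched vertex $v$ of the same color and degree. It is not an ancestor of $x$, so we can make it the child of $x$ and extend the matching. At the end only leaves are unmatched, and the forests are isomorphic.
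\end{proof}

\subsection{Graphs with few faces}
\begin{lemma}\label{lem:path}
Let $w,b,b'\in\Sym_N$, with $b$ conjugate to $b'$. There is a sequence $b=b_0,b_1,\ldots,b_k=b'$, in which consecutive terms are conjugate by a transposition, such that for all $i$
\begin{displaymath}
\cyc(wb_i)\leq\max\bigl\{\cyc(wb),\,\cyc(wb')+4\bigr\}.
\end{displaymath}
\end{lemma}
\begin{proof}
Suppose that $b$ and $b'$ are conjugate by a permutation of a nonempty set $S\subseteq[N]$. In the graph of $(w,b)$, call the edges $(x,2)$ with $x\in S$ \defn{free}. We show that safe switches of free edges achieve $\cyc(wb)\leq\cyc(wb')+2$. After that, at most one further switch allows us to remove an element from $S$. It creates at most two faces, and the lemma follows by induction on $|S|$.

Deleting the free edges leaves a ribbon graph that is not affected by our switches. Cap off each of its boundary circles, and regard the caps as the nodes of a ribbon graph $\Gamma$ whose edges are the free edges. Then $\Gamma$ has the same faces as the graph of $(w,b)$. Its numbers of nodes, of edges and of isolated nodes are the same for $b$ and $b'$.

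Use safe switches to minimize the number of faces, and then the number of components of $\Gamma$. If $\Gamma$ is a forest, then $\cyc(wb)\leq\cyc(wb')$, as in \eqref{eq:forest}. Otherwise all edges of $\Gamma$ lie in one component, since switching an edge on a cycle with an edge of another component would merge the two. It suffices to show that this component has at most three faces, because $b'$ has at least one face apart from the isolated nodes.

Suppose that it has at least four. Draw an arc from the out-face to the in-face of each free edge. This connects the faces of the component, and we choose three arcs $E_1,E_2,E_3$ of a spanning tree. No switch is reducing, so any two of them have a common tail or a common head. Hence all three have a common tail, or all three have a common head. By symmetry we assume that they have tail $A$ and distinct heads $B_1,B_2,B_3$. Switching $E_1$ and $E_2$ is safe. It joins $B_1$ and $B_2$, and cuts $A$ so that $E_1$ and $E_2$ have different out-faces. One of these differs from the out-face of $E_3$, which yields a reducing switch. This is a contradiction.
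\end{proof}

\section{Genus zero}\label{sec:zero}

Throughout this section $\gamma=0$ and $s\geq m+1$. Let $(\bg;\bt)$ have a connected collar. Comparing \eqref{eq:genus}, \eqref{eq:forest} and \eqref{eq:h}, we find that $h=0$ and that the graph of $\bg$ is a forest with $\chi\geq3$ trees. Each tree $T$ has one face, and we write $|T|$ for its number of sheets.

By Proposition~\ref{prop:collar}, the modulus $e$ depends only on $\bg$, and the factorization is determined up to equivalence by $\bg$ and a labeling modulo $e$. Every labeling occurs. To \defn{shift} a tree by $k$ is to add $k$ to all its labels. Shifting all trees by the same amount changes nothing.

Let $b(x,j)$ be the number of sheets in the branch behind $(x,j)$. The boundary walk needs $2r\,b(x,j)+1$ steps to get from the dart leaving $x$ along this edge to its reverse. Hence
\begin{equation}\label{eq:drift}
\out(x,j)=\inn(x,j)^{\pi^{\,b(x,j)+1}}.
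\end{equation}

\subsection{Shifting trees}
\begin{lemma}\label{lem:shift}
Let $(x,j)$ and $(y,j)$ lie in different trees and have the same out-label. Then shifting any third tree by $b(x,j)-b(y,j)$ gives an equivalent factorization.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:extract} and~\ref{lem:moves}(ii) we pass to $(\bg;t,\bu)$, and then switch the two edges to obtain $(\bg';\bu,t')$. If $x$ lies in the tree $T$, then $\bg'$ has a tree with $k=|T|-b(x,j)+b(y,j)$ sheets, so the new modulus divides $k$. Let $\zeta$ be the cycle of $\pi$ that belongs to the third tree. It is also a face of $\bg'$, and it commutes with $t$ and $t'$. Conjugating the new collar by $\zeta^k$ preserves its type and its classes, and so gives an equivalent collar. Undoing the switch, we obtain $\bg$ with the collar $(t,\bu)$ conjugated by $\zeta^k$. This shifts the third tree by $-k$, and $e$ divides $|T|$.
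\end{proof}

Consider the integers $k$ such that, for every labeling of $\bg$ and every tree, shifting that tree by $k$ gives an equivalent factorization. They form a group $d\ZZ$, where $d=d(\bg)$ is a positive divisor of $e$. A \defn{star} of color $i$ is a tree whose vertices of all other colors are leaves. A tree with one sheet is a star of every color.

\begin{lemma}\label{lem:d}
\begin{enumerate}[\rm (i)]
\item If $(x,j)$ and $(y,j)$ lie in the same tree and their out-labels are congruent modulo $d$, then so are their in-labels.
\item If $\bg$ contains a star of color $i$, then $d$ divides all parts of $\lambda_0$ and $\lambda_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $T$ be the tree in question, fix any labeling, and let $T'$ be another tree. In a third tree $T''$, choose an edge $(z,j)$ whose out-label is congruent to that of $(x,j)$ modulo $d$. We shift $T''$ by a multiple of $d$ to make these two labels equal, and use Lemma~\ref{lem:shift} to shift $T'$ by $b(x,j)-b(z,j)$. In the same way we shift $T'$ by $b(z,j)-b(y,j)$, and then we restore $T''$. So each tree other than $T$ may be shifted by $b(x,j)-b(y,j)$. The same is then true of $T$, since global shifts are trivial. Hence $d$ divides this number, and we conclude by \eqref{eq:drift}.

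(ii) The face of the star $T_0$ is a cycle that commutes with every $g_j$. Conjugating by it, we may shift $T_0$ by any amount. The branches behind the edges of color $i$ in $T_0$ have $|T_0|-1\equiv-1\pmod e$ sheets. Let $(x,i)$ be an edge of a tree $T\neq T_0$. We align $T_0$ with it, apply Lemma~\ref{lem:shift}, and restore $T_0$. This shows that all trees other than $T$, and hence also $T$, may be shifted by $b(x,i)+1$. So $|T|-b(x,i)\equiv1\pmod d$. Summing over the edges at one vertex of color $i$ gives $|T|$ on the left, so $d$ divides the degree of this vertex. Finally, $e$ divides $|T_0|$ and the parts of $\lambda_0$.
\end{proof}

\subsection{Splitting off a star}
\begin{proposition}\label{prop:star}
Every primitive factorization is equivalent to one whose collar is connected and whose forest contains a star.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:connect} there are equivalent factorizations with connected collar. Among all their trees choose $T_0$ with the fewest sheets, and let $(\bg;\bt)$ be the factorization in which it occurs. We first prove that $d=1$.

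We give each dart a \defn{position} in $\ZZ/2rd$. If $(x,j)$ has in-label $\alpha$ and out-label $\beta$, then the dart leaving $x$ has position $2r\alpha+2j-2$, and its reverse has position $2r(\beta-1)+2j-1$. Positions increase by one along each boundary walk. By Lemma~\ref{lem:d}(i), for fixed tree and color the in-label modulo $d$ is a function of the out-label modulo $d$. This function is onto, and hence bijective. So in each tree $T$, reversal of darts induces an involution $\iota_T$ of $\ZZ/2rd$.

Fix $T\neq T_0$. For a dart $D$, let $|D|$ be the number of steps from $D$ to its reverse along the boundary walk. Let $D$ in $T$ and $D_0$ in $T_0$ have the same position, and let $(x,j)$ and $(y,j)$ be their edges. After a shift by a multiple of $d$, Corollary~\ref{cor:switch} lets us switch these edges. Both new trees have at least $|T_0|$ sheets, so
\begin{equation}\label{eq:minimal}
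b(x,j)\geq b(y,j)\qquad\text{and}\qquad|T|-b(x,j)\geq|T_0|-b(y,j).
\end{equation}
For either direction of the darts, this gives $|D|\geq|D_0|$.

Call $D$ \defn{short} if $|D|<2r|T_0|$. We show by induction on $|D|$ that $|D|=|D_0|$ if $D$ is short. The $|D|-1$ darts that follow $D$ are paired by reversal, and the first dart $E$ of each pair has $|E|<|D|$. By induction, the $|D|-1$ darts that follow $D_0$ are paired among themselves in the same way. They are different from $D_0$ because $D$ is short, so none of them is the reverse of $D_0$. Thus $|D_0|\geq|D|$.

Consequently $\iota_T$ and $\iota_{T_0}$ agree at the positions of short darts and of their reverses. We claim that these are all positions. This is clear if every dart of $T$ is short. Otherwise take a dart $D$ that is not short, with $|D|$ minimal. Since $|D|$ is odd, at least $2r|T_0|\geq2rd$ consecutive darts lie between $D$ and its reverse, and each of them is short or the reverse of a short dart.

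So $\iota_T$ does not depend on $T$. By Lemma~\ref{lem:blocks}(i), congruence of labels modulo $d$ is invariant under every $g_j$, and it is also invariant under every $t_i$. Since $d\leq|T_0|<N$, primitivity forces $d=1$.

Now \eqref{eq:minimal} holds for all edges $(x,j)$ of $T$ and $(y,j)$ of $T_0$. Root $T$ at a sheet and take $x$ as far from the root as possible. Then $b(x,j)=0$ for all colors $j$ with at most one exception. For these colors all vertices of $T_0$ are leaves, so $T_0$ is a star.
\end{proof}

\subsection{The classification}
\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Suppose that $k>1$ divides all parts of $\lambda_0$ and $\lambda_j$. A transitive factorization is the monodromy of a rational function, and we place these two fibers over $\infty$ and $0$. The function is then a $k$-th power. It has other critical values, so its $k$-th root has degree at least two, and the factorization is imprimitive. From now on we assume that there are no such $k$ and $j$.

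\emph{Uniqueness.} By Proposition~\ref{prop:star} we may start from a forest that contains a star $T_0$, say of color $i$. By Lemma~\ref{lem:d}(ii), every such forest has $d=1$. So its labeling is irrelevant, and Corollary~\ref{cor:switch} realizes every switch between different trees. By Lemma~\ref{lem:forests}, we may therefore replace the trees other than $T_0$ by any forest with the same cycle types. It remains to make the star canonical.

Let $a$ be the smallest part of $\lambda_i$, and suppose that $|T_0|>a$. Then some vertex $u$ of color $i$ outside $T_0$ has degree $a$. Root a tree other than $T_0$ at a sheet, and let $v$ be a vertex of color $i$ farthest from the root. Only leaves lie below the children of $v$. If $v$ has degree greater than $a$, we move some of these children to $u$, so that $u$ and $v$ exchange their degrees. This gives a forest with the same cycle types. Switching the edge above $v$ with an edge of $T_0$ now produces a star of color $i$ with $a$ sheets.

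Apply this to two primitive factorizations. Either both resulting stars have one sheet, or one of them has color $i$ and $a>1$ sheets. In the second case $g_i$ has no fixed point, so every star has color $i$, and the other star has $a$ sheets as well. In both cases the stars are isomorphic, and the factorizations are equivalent.

\emph{Existence.} Since $\chi\geq3$, Lemma~\ref{lem:reduce} with $j=0$ provides a forest with the given cycle types. Among all such forests choose a tree $T_0$ with the fewest sheets. Then \eqref{eq:minimal} holds for all edges of equal color, so $T_0$ is a star, say of color $i$. Add a connected collar of genus zero and type $\lambda_0$.

Consider a system of $k$ blocks of size at least two for this factorization. Transpositions fix each block, so $\pi$ permutes the blocks cyclically, and $k$ divides the parts of $\lambda_0$. The face of $T_0$ meets every block and is fixed pointwise by each $g_j$ with $j\neq i$. So $g_i$ acts on the blocks as $\pi$ does, and $k$ divides the parts of $\lambda_i$. Hence $k=1$.
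\end{proof}

Theorem~\ref{thm:zero} also settles the deformation problem for decomposable polynomials.

\begin{corollary}\label{cor:decomposable}
Let $V\subset\CC$ be finite. Let $P$ and $P'$ be polynomials of degree $N$, each with exactly $s\geq2$ critical values outside $V$, all of them simple. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $P$ can be deformed into $P'$ by moving these $s$ values in $\CC\setminus V$.
\item $P=Y\circ R$ and $P'=Y\circ R'$, where $R$ and $R'$ are indecomposable of degree at least two and have the same ramification over each point of $Y^{-1}(V)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $P=Y\circ R$ with $R$ indecomposable of degree at least two. A critical value of $Y$ is not simple for $P$, so it lies in $V$. Thus $R$ has exactly $s$ critical values outside $Y^{-1}(V)$, and they are simple. During a deformation as in (i) the decomposition persists, the cover $Y$ stays constant, and so does the ramification of $R$ over $Y^{-1}(V)$. This gives (ii). Conversely, Theorem~\ref{thm:zero} deforms $R$ into $R'$ by moving $s$ points in $\CC\setminus Y^{-1}(V)$. After a small perturbation, their images under $Y$ stay distinct.
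\end{proof}

\begin{remark}
Neither hypothesis of Theorem~\ref{thm:long}(i) can simply be dropped. For $N=9$, $s=2$ and $\lambda_1=\lambda_2=(2,2,2,1,1,1)$, the passport is realized both by an indecomposable polynomial and by a composition of two generic cubics. For $N=6$, $s=0$, $\lambda_1=(3,2,1)$ and $\lambda_2=(3,1,1,1)$, there are two plane trees, mirror images of each other, and both have monodromy group $\Sym_6$.
\end{remark}

\section{Positive genus}\label{sec:positive}

Throughout this section $\gamma\geq1$ and $s\geq m+7$.

\subsection{Moving a handle into the collar}
\begin{lemma}\label{lem:gethandle}
Every primitive factorization is equivalent to one with a connected collar of positive genus.
\end{lemma}
\begin{proof}
Suppose not, and consider the equivalent factorizations with connected collar, which exist by Proposition~\ref{prop:connect}. All of them have $h=0$, so $F=s-m+2\geq9$, and no switch allowed by Corollary~\ref{cor:switch} lowers $F$. By \eqref{eq:genus} we have $F>\chi$, so their graphs are not forests.

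Call an edge \defn{two-sided} if its in-face and out-face differ. Some of our graphs have a two-sided edge. Indeed, if one has none, then each of its connected components has a single face by Lemma~\ref{lem:blocks}(ii). Every label occurs in every face, so we may switch an edge on a cycle with an edge of another component. This merges two components and does not change $F$, so the new graph has a two-sided edge.

Among our factorizations with a two-sided edge, choose one with a face $A_0$ that is as long as possible. Let $E$ be two-sided, with out-face $A$ and in-face $B$. Exchanging ``in'' and ``out'' if necessary, we may assume that $B\neq A_0$. For each face $C\notin\{A,B\}$, choose an edge $E_C$ with out-face $C$ that has the same color and out-label as $E$. Switching $E$ and $E_C$ is allowed, so it is not reducing, and $E_C$ has in-face $B$.

Choose $C$ such that $A_0\in\{A,C\}$, and switch $E$ and $E_C$. This joins $A$ and $C$ and cuts $B$, so it creates a face longer than $A_0$. For a fourth face $C'$, the edge $E_{C'}$ is still two-sided. This contradicts our choice.
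\end{proof}

Call a collar \defn{full} if it is connected, has positive genus, and has modulus $1$.

\begin{proposition}\label{prop:full}
Every primitive factorization is equivalent to one with a full collar.
\end{proposition}
\begin{proof}
Among the factorizations given by Lemma~\ref{lem:gethandle}, choose one with the smallest modulus $e$, and suppose that $e>1$. The classes are not singletons, so by primitivity and Lemma~\ref{lem:blocks}(i) there are two edges of the same color with equal out-labels and different in-labels.

If $F=1$, then $h\geq2$ by \eqref{eq:h}. If $F\geq2$, we may assume that the two out-faces differ: otherwise take a third edge with this color and out-label in another face, and let it replace one of the two. In both cases Corollary~\ref{cor:switch} gives a connected collar of positive genus with fewer classes, a contradiction.
\end{proof}

\subsection{The classification}
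\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By \eqref{eq:h} and Proposition~\ref{prop:collar}, a tuple $\bg$ admits a full collar if and only if $F(\bg)\leq s-m$, and this collar is unique up to equivalence. The resulting factorization generates $\Sym_N$. By Corollary~\ref{cor:switch}, its equivalence class is unchanged by
\begin{enumerate}[\rm (a)]
\item any safe switch, and
\item any switch applied to a tuple with $F\leq s-m-2$.
\end{enumerate}
Lemma~\ref{lem:reduce} with $j=0$ leads from any tuple, by safe switches, to one with $F\leq\max\{2,\chi\}$. This bound is at most $s-m$ by \eqref{eq:genus}, which proves existence. For uniqueness, by Proposition~\ref{prop:full} it suffices to connect any two such tuples $\bg$ and $\bg'$ by conjugation and by the moves (a) and (b).

If $\chi\geq2$, then both are forests, and Lemma~\ref{lem:forests} connects them by safe switches.

Otherwise both have the same number $F_0\in\{1,2\}$ of faces. Since $s-m\geq7$ and $s-m\equiv F_0\pmod2$, we have
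\begin{displaymath}
F_0+4\leq s-m-2.
\end{displaymath}
We make $\bg$ agree with $\bg'$ one color at a time. Suppose that $g_i=g'_i$ for $i<j$ and that $F(\bg)=F_0$. Put $w=g_1\cdots g_{j-1}$ and $L=\ell(g_{j+1})+\cdots+\ell(g_r)$. Both $wg_j$ and $wg'_j$ have at most $F_0+L$ cycles. By Lemma~\ref{lem:path} there is a sequence of switches of color $j$ from $g_j$ to $g'_j$ along which $\cyc(wg_j)\leq F_0+L+4$.

We perform these switches one by one. If $j=r$, then $F\leq F_0+4$ throughout. If $j<r$, then after each switch we apply Lemma~\ref{lem:reduce} to the colors greater than $j$, which restores $F\leq F_0+4$ by moves (a). So each switch of the sequence is a move (b). After the last one we have $\cyc(wg_j)\leq F_0+L$, and the same procedure restores $F=F_0$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
By Hurwitz moves we put the cycle types of both factorizations in the same order, with the transpositions last. If all factors are transpositions, we insert an identity factor, which does not affect any move. We have $m=1$, and the factorizations are reduced exactly when $\gamma=0$. By Theorems~\ref{thm:zero} and~\ref{thm:positive}, they are related by Hurwitz moves and one simultaneous conjugation. This conjugation fixes $c_N$, so it is by a power of $c_N$. It is therefore realized by a power of the full twist in the braid group.
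\end{proof}

\section{Open Problems}\label{sec:open}

\subsection{One transposition}
Our results leave open the polynomials with at most one simple critical value. With a single transposition the forest has only two trees, and Lemma~\ref{lem:shift} is not available. If $N$ is prime, then the modulus is always $1$, so Proposition~\ref{prop:collar}, Corollary~\ref{cor:switch} and Lemma~\ref{lem:forests} still give a single orbit. We expect that the restriction on $N$ is unnecessary.

\begin{conjecture}
An indecomposable polynomial with a simple critical value is determined up to topological equivalence by its passport.
\end{conjecture}

\subsection{An absolute bound}
We have not tried to optimize the constant $7$. It would be more interesting to remove the dependence on $m$, which enters because a connected collar needs at least $m-1$ transpositions.

\begin{conjecture}
There is a constant $C$ such that every passport with $s\geq C$ has at most one equivalence class of primitive factorizations.
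\end{conjecture}

\end{document}
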